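# Sharp Minimal Volumes and Exactly Solvable Oscillators on q-Deformed Noncommutative Spaces

Claude

*Autonomous unpublished manuscript*

## Abstract

Noncommutative spaces built from $q$-deformed oscillators cannot be resolved below a minimal length, and their minimal volume has so far been estimated by multiplying three such lengths. Here we minimise the volume itself over all states. For the three dimensional $\mathcal{PT}$-symmetric space of Dey, Fring and Gouba it is of order $(q-1)^{1/2}$ rather than $(q-1)^{3/2}$. For fixed axes we determine it within a factor of four, for every $q>1$ and all values of the parameters. For optimally oriented axes we find the exact leading constant as $q\to1$, which in general requires entangled states. The bound extends to any dimension. For every dimension and every noncommutativity tensor we also exhibit a space on which the minimal volume and the whole spectrum of the harmonic oscillator are known in closed form. Finally, we show that the breaking of $\mathcal{PT}$-symmetry suggested by perturbation theory for the three dimensional oscillator does not occur.

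## 1 Introduction

Many approaches to quantum gravity suggest that distances near the Planck length cannot be resolved. In quantum mechanics this may be modelled by commutators that depend on the canonical variables, so that the uncertainty relations imply a minimal length [1, 2]. The $q$-deformed oscillator algebra is a systematic source of such commutators. Fring, Gouba and Bagchi [3] used it to construct noncommutative planes with minimal areas, and Dey, Fring and Gouba [4] carried the construction to three dimensions. That work forms the central part of Dey's thesis [5], which reports the minimal volume

$$\Delta V_0=\frac1{\sqrt2}\left|\frac{\theta_1\theta_3}{\kappa_6}\right|(q^2-q^{-2})^{3/2}. \tag{1.1}$$

Here $\theta_1,\theta_3$ are noncommutative constants and $\kappa_6$ is a free length.

Expression (1.1) is eight times a product of separately minimised lengths. Bagchi and Fring [6] later stressed that a product of minima need not be the minimum of the product. They wrote down the stationarity equation for three observables, but evaluated minima only for one canonical pair. Optimal relations for one pair are well understood [1, 7, 8], and the minimal length in a given direction has been linked to a cut-off in wave number [9]. To our knowledge (1.1) has not been improved, and it has remained open whether any state comes close to it.

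The dynamics is in a similar position. With both a minimal length and a minimal momentum, the oscillator has been solved in one dimension [10], and ground state bounds were obtained recently in [11]. The solution in arbitrary dimension in [12] concerns a different algebra, with no minimal momentum and no constant $\theta$. In [13] the deformation of a plane is tuned to the normal modes of one given oscillator, so that its Hamiltonian is diagonal from the outset. The higher dimensional oscillators of [4, 5] were treated perturbatively, and negative terms in the expansion were taken as a sign of broken $\mathcal{PT}$-symmetry.

Our main result is that every state on the space of [4, 5] obeys

$$8\,\Delta X\Delta Y\Delta Z\ \ge\ V_*:=\ell\,\max\left\{4|\theta_1\kappa_7|,\ 4|\theta_3\kappa_2|,\ 2\left|\frac{\theta_1\theta_3}{\kappa_6}\right|,\ 8\ell^2|\kappa_2\kappa_6\kappa_7|\right\}, \tag{1.2}$$

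where $\ell=\sqrt{1-q^{-2}}$ and $\kappa_2,\kappa_7$ are the remaining free lengths. Explicit states have volume at most $4V_*$. As $q\to1$, the ratio of (1.2) to (1.1) diverges like $1/(q-1)$.

The paper is arranged as follows. Section 2 introduces the spaces, and section 3 treats the minimal length of a coordinate made of several oscillators. In section 4 we derive a volume bound in any dimension, establish when its constant is sharp, and prove (1.2). In section 5 we solve the oscillator on rotationally covariant spaces and settle the reality of the spectrum for the three dimensional model of [4, 5]. Section 6 contains our conclusions.

## 2 q-Deformed Noncommutative Spaces

### 2.1 Oscillators and Uncertainty Volumes

We take $d$ oscillators obeying

$$A_iA_j^\dagger-q^{2\delta_{ij}}A_j^\dagger A_i=\delta_{ij},\qquad [A_i,A_j]=0,\qquad q>1,$$

in the Fock representation $A|n\rangle=\sqrt{[n]}\,|n-1\rangle$, where $[n]=(q^{2n}-1)/(q^2-1)$. With the number operators $N_j$ we define

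$$x_j=A_j^\dagger+A_j,\qquad p_j=i(A_j^\dagger-A_j),\qquad K_j=q^{2N_j}\ge1,\qquad \epsilon=\frac{q^2-1}{q^2+1}.$$

Then $\ell^2=2\epsilon/(1+\epsilon)$, and the algebra gives

$$[x_j,p_j]=2iK_j,\qquad 2K_j=2(1-\epsilon)+\epsilon(x_j^2+p_j^2). \tag{2.1}$$

A *state* is a normalised vector with all $\langle K_j\rangle$ finite, that is, with finite uncertainties in all variables. Quadratic identities such as (2.1) extend to states as identities of forms, by continuity from finite sums of Fock vectors.

Let $\Gamma$ be the symmetrised covariance matrix of coordinates $X_1,\dots,X_D$. We consider two volumes,

$$V^\square=2^D\prod_a\Delta X_a,\qquad V=2^D\sqrt{\det\Gamma}. \tag{2.2}$$

The first is the box used in [3–5]. Hadamard's inequality gives $V\le V^\square$, with equality in the principal axes of $\Gamma$. Thus $V$ is the same box with its orientation chosen optimally. We denote the infima over all states by $V_0^\square$ and $V_0$. No condition is imposed on the mean values.

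### 2.2 The $\mathcal{PT}$-Symmetric Space in 3D

The space underlying (1.1), see section 4.2.1 of [5], has the coordinates

$$X=\kappa_2x_2+\kappa_3x_3,\quad Y=\kappa_6p_3,\quad Z=\kappa_7x_1+\kappa_9x_3,\qquad \kappa_3=\frac{\theta_1}{2\kappa_6},\quad\kappa_9=-\frac{\theta_3}{2\kappa_6}. \tag{2.3}$$

We have dropped the hats on the $\kappa_i$. The lengths $\kappa_2,\kappa_6,\kappa_7$ are nonzero, and we assume $(\theta_1,\theta_3)\ne(0,0)$. The commutators are $[X,Y]=i\theta_1K_3$, $[Y,Z]=i\theta_3K_3$ and $[X,Z]=0$.

### 2.3 Rotationally Covariant Spaces in Any Dimension

An orthogonal transformation splits any real antisymmetric tensor $\theta_{ab}$ into planes with constants $\vartheta>0$ and commuting lines. To each line we assign one oscillator,

$$Z=\kappa x,\qquad P_z=\frac{\hbar}{2\kappa}\,p,\qquad\kappa>0. \tag{2.4}$$

To each plane we assign two,

$$X=\alpha x_1+\beta x_2,\quad Y=\alpha p_1-\beta p_2,\quad P_x=\gamma(p_1-p_2),\quad P_y=-\gamma(x_1+x_2), \tag{2.5}$$

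where $\gamma>0$ is free and

$$\alpha=\frac{\vartheta\gamma}{2\hbar}+\frac{\hbar}{4\gamma},\qquad \beta=\frac{\vartheta\gamma}{2\hbar}-\frac{\hbar}{4\gamma}.$$

The nonvanishing commutators in the plane are

$$[X,Y]=2i(\alpha^2K_1-\beta^2K_2),\qquad [P_x,P_y]=2i\gamma^2(K_1-K_2),$$

$$[X,P_x]=[Y,P_y]=2i\gamma(\alpha K_1-\beta K_2).$$

At $q=1$ they equal $i\vartheta$, $0$ and $i\hbar$. Up to normalisation these are the rotationally covariant planes of [3], where the case $\beta=0$ is called membrane type.

## 3 Minimal Lengths

### 3.1 A Bound That Survives Correlations

A coordinate such as $X$ in (2.3) involves several oscillators, whose fluctuations may partly cancel. We first show that they cannot cancel below $\ell$.

Fix one oscillator. Let $B$ be a real constant plus any real linear combination of the $x_j,p_j$ of the other oscillators. Since $B$ commutes with $p$, (2.1) yields

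$$\begin{aligned}0\le\|(x+B+i\epsilon p)\psi\|^2&=\|(x+B)\psi\|^2+\epsilon^2\|p\psi\|^2-2\epsilon\langle K\rangle\\&=\|(x+B)\psi\|^2-2\epsilon(1-\epsilon)-\epsilon^2\|x\psi\|^2 .\end{aligned}$$

Note that $2\epsilon(1-\epsilon)=(1-\epsilon^2)\ell^2$. The choice $B=0$ therefore gives Kempf's bound $\|x\psi\|\ge\ell$ [1]. Inserting it back into the inequality we obtain, for every $B$,

$$\|(x+B)\psi\|\ge\ell . \tag{3.1}$$

Any linear observable can be written as $W=\sum_jw_jx_j$ with real $w_j$, after unitary changes of phase $A_j\to e^{i\phi_j}A_j$. Hence

$$\Delta W\ge\ell\max_j|w_j| . \tag{3.2}$$

### 3.2 Squeezed States

For upper bounds we use the squeezed states of one oscillator, which include a maximally localised state of [7]. For $\epsilon\le\lambda\le1/\epsilon$, let $\phi_\lambda$ be the solution of $(x+i\lambda p)\phi_\lambda=0$. Its odd Fock coefficients vanish, and the even ones obey

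$$c_{n+1}=-\frac{1-\lambda}{1+\lambda}\sqrt{\frac{[n]}{[n+1]}}\;c_{n-1}.$$

In this range $|1-\lambda|/(1+\lambda)\le q^{-2}$, and also $[n]/[n+1]\le q^{-2}$. Thus $|c_{n+1}|\le q^{-3}|c_{n-1}|$, and $\phi_\lambda$ can be normalised to a state.

Its mean values vanish, and the defining equation gives $\langle x\phi_\lambda|p\phi_\lambda\rangle=i\lambda\|p\phi_\lambda\|^2$. So $x$ and $p$ are uncorrelated, and with (2.1) we find

$$\Delta x^2=\lambda k_\lambda,\qquad\Delta p^2=\frac{k_\lambda}{\lambda},\qquad k_\lambda:=\langle K\rangle=\frac{2(1-\epsilon)}{2-\epsilon(\lambda+\lambda^{-1})}\le2 . \tag{3.3}$$

In particular $\Delta x=\ell$ for $\lambda=\epsilon$, and $\Delta p=\ell$ for $\lambda=1/\epsilon$. Variances add in product states, so the least value of $\Delta W$ among them is exactly $\ell(\sum_jw_j^2)^{1/2}$.

### 3.3 Entangled States for $q\to1$

Entangled states can do better, and in the limit they reach (3.2). To construct them we put $q=e^h$ and realise the Fock space on $L^2(\mathbb R,dy)$ by Hermite functions, with

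$$T:=h(2N+1)=y^2-h^2\partial_y^2 .$$

In terms of the smooth positive function $F(t)=\sqrt{(e^t-1)/t}$, and for suitable phases of the basis vectors,

$$A=\frac{i}{q\ell}F(T+h)(y+h\partial_y),\qquad A^\dagger=-\frac{i}{q\ell}F(T-h)(y-h\partial_y).$$

Let $\chi\in C_c^\infty(\mathbb R)$ and $G_\pm(t)=F(t\pm h)\chi(t\pm2h)$. From $(y\pm h\partial_y)\chi(T)=\chi(T\pm2h)(y\pm h\partial_y)$ and $q\ell^2=2\sinh h$ we obtain the exact identity

$$\frac{x}{\ell}\,\chi(T)=\frac{ih}{\sinh h}\left[\frac{G_+-G_-}{2h}(T)\,y+\frac{G_++G_-}{2}(T)\,\partial_y\right]. \tag{3.4}$$

As $h\to0$ the two functions in brackets converge uniformly to $F'\chi+2F\chi'$ and $F\chi$. Moreover $T\to y^2$ on the common core $C_c^\infty(\mathbb R)$. This implies strong resolvent convergence, and hence $G(T)\to G(y^2)$ strongly for every bounded continuous $G$ [14, Theorems VIII.25 and VIII.20].

Now take a normalised $\Phi\in C_c^\infty(\mathbb R^d)$. Choose $\chi=1$ on an open interval containing all values of the $y_j^2$ on its support, and put

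$$\psi_h=\chi(T_1)\cdots\chi(T_d)\,\Phi .$$

This is a finite sum of Fock vectors, and $\psi_h\to\Phi$. With $g(y)=F(y^2)$, equation (3.4) gives the convergence in norm

$$\ell^{-1}x_j\psi_h\to i\sqrt{g(y_j)}\,\partial_{y_j}\sqrt{g(y_j)}\,\Phi .$$

The variable

$$\rho=\int_0^y\frac{dy'}{g(y')}=\operatorname{sgn}(y)\arctan\sqrt{e^{y^2}-1}$$

ranges over $I=(-\pi/2,\pi/2)$. The unitary map $\Phi\mapsto\varphi=\Phi\prod_j\sqrt{g(y_j)}$ sends $C_c^\infty(\mathbb R^d)$ onto $C_c^\infty(I^d)$ and turns the limiting operators into $i\partial_{\rho_j}$.

Rescale and relabel so that $w_1=1\ge|w_j|$, and let $\delta>0$. The lowest Dirichlet eigenvalue on $I$ is one, so there is a normalised $\varphi_1\in C_c^\infty(I)$ with $\|\varphi_1'\|\le1+\delta$. We choose

$$\varphi=\varphi_1(\rho_1)\prod_{j\ge2}\varphi_2(\rho_j-w_j\rho_1),$$

where $\varphi_2$ is smooth, normalised and supported so close to zero that $\varphi\in C_c^\infty(I^d)$. The operator $\sum_jw_j\partial_{\rho_j}$ annihilates all factors but the first. After normalisation the $\psi_h$ are therefore states with

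$$\limsup_{q\to1}\frac{\Delta W}{\ell}\le(1+\delta)\max_j|w_j|,\qquad\Delta x_j=O(\ell)\quad\text{for all }j. \tag{3.5}$$

Thus (3.2) is sharp as $q\to1$. Trial functions that are narrow in the transverse directions also appear in [9]. An influence of entanglement on the generalized uncertainty principle was discussed, on different grounds, in [15].

## 4 Minimal Volumes

### 4.1 Spaces of Arbitrary Dimension

We consider $D$ coordinates of the form

$$\vec X=\sum_{j=1}^r(\vec a_jx_j+\vec b_jp_j)+\sum_{j=r+1}^{r+n}\vec c_jx_j , \tag{4.1}$$

where the coefficient vectors span $\mathbb R^D$ and $\vec a_1,\vec b_1,\dots,\vec a_r,\vec b_r$ are linearly independent. The tensor $\theta_{ab}$ then has rank $2r$ and a kernel of dimension $\nu=D-2r$. For a set $S$ of $\nu$ of the vectors $\vec c_j$ we define

$$\mu_S=|\det(\vec a_1,\vec b_1,\dots,\vec a_r,\vec b_r,S)|,\qquad\mu=\max_S\mu_S>0 .$$

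Label the oscillators so that the maximum is attained by $\vec c_{r+1},\dots,\vec c_{r+\nu}$, and expand $\vec X$ in the corresponding basis of $\mathbb R^D$. Its components are

$$x_j+R_j,\quad p_j+R_j'\quad(j\le r),\qquad W_i=x_{r+i}+R_i''\quad(i\le\nu), \tag{4.2}$$

where $R_j,R_j',R_i''$ are real combinations of the $x_k$ with $k>r+\nu$. By Cramer's rule and the maximality of $\mu$, the coefficients in $R''_i$ have modulus at most one. The covariance matrix $\Gamma'$ of (4.2) satisfies $\det\Gamma=\mu^2\det\Gamma'$.

Now $\Gamma'$ is the Gram matrix of the vectors $(O-\langle O\rangle)\psi$, with $O$ running through (4.2), in the real inner product $\operatorname{Re}\langle\cdot|\cdot\rangle$. We evaluate its determinant by orthogonalisation in two steps.

First we orthogonalise the vectors belonging to the $W_i$. Subtracting a constant and real multiples of $W_1,\dots,W_{i-1}$ from $W_i$ leaves an operator $x_{r+i}+B$ of the type in (3.1). Each of these $\nu$ vectors therefore contributes a factor of at least $\ell^2$.

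Next we project the remaining $2r$ vectors orthogonally to these. This changes the corresponding operators only by constants and real multiples of the $W_i$, which commute with all of (4.2). The resulting operators $U_a$ thus have the same commutators as $x_1,p_1,\dots,x_r,p_r$. Robertson's inequality [16] states that

$$\det\operatorname{Cov}(U)\ge\det\left(\frac{\langle[U_a,U_b]\rangle}{2i}\right),$$

and here the right hand side equals $\prod_{j\le r}\langle K_j\rangle^2\ge1$.

We conclude that for every state and every $q>1$

$$\boxed{V\ge2^D\mu\,\ell^{\nu}.} \tag{4.3}$$

To test the bound we put the first $r$ oscillators in the vacuum, where $\Delta x=\Delta p=1$, and the others in $\phi_\epsilon$. All variables occurring in (4.1) are then uncorrelated. For fixed coefficient vectors the Cauchy–Binet formula gives

$$\det\Gamma=\ell^{2\nu}\Big(\sum_S\mu_S^2+O(\ell^2)\Big).$$

The power of $\ell$ in (4.3) is therefore always optimal. If $n=\nu$, the expansion consists of a single minor, and (4.3) is attained for every $q$. If $\nu=0$, it is attained in the limit $q\to1$.

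For $\nu=1$ we keep the vacuum for the first $r$ oscillators and use the states (3.5), with $W=W_1$, for the others. Then $\limsup\Delta W_1/\ell\le1+\delta$, while the other components in (4.2) have variance $1+O(\ell^2)$. Hadamard's inequality gives $\limsup\ell^{-2}\det\Gamma'\le(1+\delta)^2$. Since $\delta$ is arbitrary,

$$\lim_{q\to1}\frac{V_0}{\ell^\nu}=2^D\mu\qquad\text{for }\nu\le1, \tag{4.4}$$

that is, whenever $\theta_{ab}$ has maximal rank.

### 4.2 The $\mathcal{PT}$-Symmetric Space in 3D

The space (2.3) has $r=\nu=1$ and $n=2$. Its two minors are $|\kappa_3\kappa_6\kappa_7|=|\theta_1\kappa_7|/2$ and $|\kappa_2\kappa_6\kappa_9|=|\theta_3\kappa_2|/2$. Hence

$$\boxed{V_0\ge4\ell\max\{|\theta_1\kappa_7|,\,|\theta_3\kappa_2|\},} \tag{4.5}$$

and the ratio of the two sides tends to one as $q\to1$. For product states, section 3.2 replaces the maximum by $(\theta_1^2\kappa_7^2+\theta_3^2\kappa_2^2)^{1/2}$. Entanglement is therefore necessary to approach (4.5) when $\theta_1\theta_3\neq0$.

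Let us now turn to the box with fixed axes. We abbreviate

$$a=|\kappa_2|,\quad b=|\kappa_3|,\quad a'=|\kappa_7|,\quad b'=|\kappa_9|,\qquad M=\max\{a'b,\ ab',\ bb',\ \ell^2aa'\}.$$

With $\Pi=\Delta X\,\Delta p_3\,\Delta Z$ we have $V^\square=8|\kappa_6|\Pi$ and $V_*=8|\kappa_6|\ell M$. From (3.2),

$$\Delta X\ge\ell\max\{a,b\},\qquad\Delta Z\ge\ell\max\{a',b'\},\qquad\Delta p_3\ge\ell,$$

and from the commutators,

$$\Delta X\Delta p_3\ge b,\qquad\Delta Z\Delta p_3\ge b'.$$

Multiplying each of the last two inequalities by the bound on the missing factor gives the first three entries of $M$. The product of the three individual bounds gives the fourth. Thus $\Pi\ge\ell M$, which is (1.2).

For the converse we take the state $\phi_\epsilon\otimes\phi_\epsilon\otimes\phi_\lambda$ and write $s=\Delta x_3^2$. By (3.3),

$$\Pi^2=k_\lambda^2\left[\frac{\ell^4(aa')^2}{s}+\ell^2\big((ab')^2+(a'b)^2\big)+(bb')^2s\right],\qquad k_\lambda\le2 .$$

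The variance $s$ depends continuously on $\lambda$ and equals $\ell^2$ at $\lambda=\epsilon$. One of three cases must therefore occur.

1. If $aa'\le bb'$, we take $\lambda=\epsilon$. Each of the four terms in the bracket is at most $\ell^2M^2$.
2. If $bb's=\ell^2aa'$ for some $\lambda$, this value gives $\Pi=k_\lambda\ell(ab'+a'b)$.
3. If $bb's<\ell^2aa'$ throughout, we take $\lambda=1/\epsilon$, where $k_\lambda^2/s=\ell^2$. Since $(bb')^2s\le\ell^2(ab')(a'b)$, we get $\Pi^2\le(1+8+4)\ell^2M^2$.

In every case $\Pi\le4\ell M$. For all $q>1$ and all parameters we have thus shown

$$\boxed{V_*\le V_0^\square\le4V_* .} \tag{4.6}$$

For comparison we rewrite (1.1) as

$$\Delta V_0=2\left|\frac{\theta_1\theta_3}{\kappa_6}\right|\ell^3\left(\frac{1+q^2}{2}\right)^{3/2}.$$

The last factor belongs to the commutators as printed in [4], which amount to rescaling each variable by $\sqrt{(1+q^2)/2}$. For the coordinates (2.3) it has to be omitted, since otherwise the vacuum would violate (1.1) for large $q$. In a common normalisation, the third entry of (1.2) alone exceeds the earlier value by the factor $\ell^{-2}=q^2/(q^2-1)$, for every $q>1$.

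### 4.3 The General $\mathcal{PT}$-Symmetric Ansatz

The order $\ell$ is not peculiar to (2.3). The general Ansatz of [4, 5] reads

$$X=\sum_j\xi_jx_j,\qquad Y=\sum_j\eta_jp_j,\qquad Z=\sum_j\zeta_jx_j,\qquad \vec\xi,\vec\eta,\vec\zeta\in\mathbb R^3 .$$

Let $C_{ab}=\langle[X_a,X_b]\rangle/2i$ and $\vec c=(C_{YZ},C_{ZX},C_{XY})$. As $\Gamma+iC$ is a complex Gram matrix,

$$0\le\det(\Gamma+iC)=\det\Gamma-\vec c^{\,T}\Gamma\vec c,\qquad\text{so that}\qquad V\ge8\,\Delta(\vec c\cdot\vec X). \tag{4.7}$$

With $v_j=\langle K_j\rangle\eta_j$ and $\vec n=\vec\xi\times\vec\zeta$ we find

$$\vec c\cdot\vec X=(\vec\xi\cdot\vec v)Z-(\vec\zeta\cdot\vec v)X=\sum_j(\vec n\times\vec v)_j\,x_j .$$

Suppose that $n_i\eta_i\,n_j\eta_j\le0$ for some $i\ne j$. The two terms of $n_iv_j-n_jv_i$ then cannot cancel, so (3.2) provides a lower bound. The state $\phi_\epsilon^{\otimes3}$, in which $\Delta p_j\le2/\ell$, provides an upper one. Together they read

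$$8\ell\,(|n_i\eta_j|+|n_j\eta_i|)\le V_0\le V_0^\square\le16\,\ell\,|\vec\xi|\,|\vec\eta|\,|\vec\zeta| . \tag{4.8}$$

The law $(q-1)^{1/2}$ therefore holds on the whole open set of parameters where two of the $n_j\eta_j$ have opposite signs.

### 4.4 Exactly Attained Minimal Volumes

Take any $D$ and any $\theta_{ab}$, and choose all planes in section 2.3 of membrane type, so that $\beta=0$ and $\alpha^2=\vartheta/2$. The coordinates are then of the form (4.1) with $n=\nu$. For every $q>1$ we obtain

$$V_0=\prod_{\rm planes}2\vartheta_j\prod_{\rm lines}2\ell\kappa_i , \tag{4.9}$$

attained by the vacuum in the planes and $\phi_\epsilon$ on the lines. In three dimensions this is $V_0=4\ell\kappa\sqrt{\theta_1^2+\theta_2^2+\theta_3^2}$, where all three noncommutative constants may be nonzero.

## 5 The Harmonic Oscillator on Noncommutative Spaces

We now solve

$$H=\frac{\vec P^2}{2m}+\frac{m\omega^2}{2}\vec X^2$$

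on all spaces of section 2.3, with no relation imposed between $m$, $\omega$ and the parameters of the space. The operator $H$ is defined by its quadratic form, that is, as the Friedrichs extension from finite sums of Fock vectors.

### 5.1 A Solvable Jacobi Matrix

Both the plane and the line will reduce to the symmetric tridiagonal matrix

$$J_{nn}=2bQ^n,\qquad J_{n,n+1}=c\sqrt{(Q^{n+1}-1)(gQ^n-1)},\qquad n\ge0, \tag{5.1}$$

with $Q>1$, $g>1$ and $b>|c|\sqrt g$. This is the recurrence matrix of the Al-Salam–Chihara polynomials with base larger than one, whose discrete orthogonality goes back to Askey and Ismail [17]. We derive the spectrum directly, in order to identify the relevant self-adjoint extension.

Let $\|\psi\|_Q^2=\sum_nQ^n|\psi_n|^2$. Since $|J_{n,n+1}|\le|c|\sqrt g\,Q^{n+1/2}$,

$$2(b-|c|\sqrt g)\,\|\psi\|_Q^2\le\langle\psi|J\psi\rangle\le2(b+|c|\sqrt g)\,\|\psi\|_Q^2 .$$

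The form domain is therefore $\{\|\psi\|_Q<\infty\}$, which is compactly embedded in the Hilbert space. Hence $J$ has a complete set of eigenvectors, and they are exactly the solutions of the recurrence $J\psi=\mathcal E\psi$ with finite $\|\psi\|_Q$.

Put $\sigma_\pm=b\pm\sqrt{b^2-gc^2}$. For $c\ne0$ we substitute

$$\psi_n=f_n\,c^{-n}\prod_{i=0}^{n-1}\sqrt{\frac{Q^{i+1}-1}{gQ^i-1}}, \tag{5.2}$$

which converts the recurrence into

$$(Q^{n+1}-1)f_{n+1}+2bQ^nf_n+c^2(gQ^{n-1}-1)f_{n-1}=\mathcal Ef_n,\qquad f_{-1}=0,\quad f_0=1 .$$

For $f(z)=\sum_nf_nz^n$ this reads

$$(1+\sigma_+z)(1+\sigma_-z)f(Qz)=(1+\mathcal Ez+c^2z^2)f(z).$$

Its unique power series solution with $f_0=1$ is the Taylor series of the meromorphic function

$$f(z)=\prod_{j\ge1}\frac{1+\mathcal EzQ^{-j}+c^2z^2Q^{-2j}}{(1+\sigma_+zQ^{-j})(1+\sigma_-zQ^{-j})}. \tag{5.3}$$

By (5.2), $\|\psi\|_Q$ is finite if and only if $\sum_nR^{2n}|f_n|^2$ is finite, where

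$$R=\frac{Q}{\sqrt{\sigma_+\sigma_-}},\qquad \frac Q{\sigma_+}<R<\frac Q{\sigma_-}.$$

For an eigenvector, $f$ must therefore be regular at $z=-Q/\sigma_+$. One of the numerators in (5.3), say that with $j=k+1$, has to vanish there. This gives the quantization condition

$$\mathcal E_k=\sigma_+Q^k+\frac{c^2}{\sigma_+}Q^{-k},\qquad k=0,1,2,\dots \tag{5.4}$$

Conversely, for these values the product telescopes to

$$f(z)=\prod_{i=0}^{k-1}(1+\sigma_+Q^iz)\prod_{j\ge1}\frac{1+c^2\sigma_+^{-1}Q^{-k-j}z}{1+\sigma_-Q^{-j}z}, \tag{5.5}$$

which is holomorphic for $|z|<Q/\sigma_-$. Thus (5.4) is the complete spectrum, and (5.5) with (5.2) provides the eigenvectors. For $c=0$ the matrix is diagonal and (5.4) holds as well.

### 5.2 The 2D Harmonic Oscillator

On the plane (2.5) the Hamiltonian becomes

$$H=u\{A_1,A_1^\dagger\}+v\{A_2,A_2^\dagger\}+2w(A_1A_2+A_1^\dagger A_2^\dagger),$$

where

$$u=\frac{\gamma^2}m+m\omega^2\alpha^2,\qquad v=\frac{\gamma^2}m+m\omega^2\beta^2,\qquad w=\frac{\gamma^2}m+m\omega^2\alpha\beta .$$

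These constants satisfy $uv-w^2=\hbar^2\omega^2/4$.

The angular momentum $L=N_1-N_2$ is conserved. In each sector we label the Fock vectors by $n=\min(N_1,N_2)$ and use $(q^2-1)\{A,A^\dagger\}=(1+q^2)K-2$. Then $(q^2-1)H+2(u+v)$ is the matrix (5.1) with

$$Q=q^2,\qquad g=q^{2|L|+2},\qquad c=2w,\qquad b=q^{|L|}t_L,\qquad t_L=\frac{1+q^2}{2}\left(uq^L+vq^{-L}\right).$$

The condition $b>|c|\sqrt g$ holds because $t_L\ge2q\sqrt{uv}>2q|w|$. With $s_L=t_L+\sqrt{t_L^2-4q^2w^2}$, the complete spectrum is

$$\boxed{E_{kL}=\frac{s_L\,q^{2k+|L|}+4w^2s_L^{-1}q^{-2k-|L|}-2(u+v)}{q^2-1},\qquad k\in\mathbb N_0,\quad L\in\mathbb Z.} \tag{5.6}$$

The normal mode choice of [13] corresponds to the special value $w=0$. As a check, for $q\to1$ the expression (5.6) tends to

$$\hbar\omega\sqrt{1+\frac{m^2\omega^2\vartheta^2}{4\hbar^2}}\;(2k+|L|+1)+\frac{m\omega^2\vartheta}{2}L,$$

which is the known spectrum on the flat noncommutative plane [18].

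### 5.3 Three and Higher Dimensions

On the line (2.4) we have

$$H=u_+\{A,A^\dagger\}+u_-(A^2+A^{\dagger2}),\qquad u_\pm=\frac{m\omega^2\kappa^2}{2}\pm\frac{\hbar^2}{8m\kappa^2}.$$

On the vectors $|2n+e\rangle$ with $e=0$ or $1$, the operator $(q^2-1)H+2u_+$ is again (5.1), now with

$$Q=q^4,\qquad g=q^{4e+2},\qquad c=u_-,\qquad b=q^{2e}t,\qquad t=\frac{1+q^2}{2}u_+>q|u_-| .$$

With $s=t+\sqrt{t^2-q^2u_-^2}$, the two sectors combine to

$$E_n=\frac{s\,q^{2n}+u_-^2s^{-1}q^{-2n}-2u_+}{q^2-1},\qquad n\in\mathbb N_0. \tag{5.7}$$

This is the one dimensional problem solved by Quesne and Tkachuk [10].

Different planes and lines use different oscillators. In any dimension, and for any $\theta_{ab}$, the spectrum of $H$ therefore consists of all sums of one term (5.6) for each plane and one term (5.7) for each line. In three dimensions it is $E_{kL}+E_n$ with $\vartheta^2=\theta_1^2+\theta_2^2+\theta_3^2$. This includes the spaces whose exact minimal volume is (4.9).

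### 5.4 The Reduced 3D Space and Unbroken $\mathcal{PT}$-Symmetry

The three dimensional oscillator of [4, 5] is formulated on a nontrivial limit $q\to1$ of (2.3). After the Bopp shift, its representation in standard canonical variables is

$$X=(1+\check\tau p_x^2)x-\frac{\theta_1}\hbar P_y,\qquad Z=(1+\check\tau p_z^2)z+\frac{\theta_3}\hbar P_y,\qquad P_y=(1+\hat\tau y^2)p_y,$$

together with $Y=y$, $P_x=p_x$ and $P_z=p_z$. Here $\check\tau=\tau/(m\omega\hbar)$, $\hat\tau=\tau m\omega/\hbar$ and $\tau>0$.

We introduce variables on the cube $I^3$ by

$$\sqrt{\check\tau}\,p_x=\tan\rho_1,\qquad\sqrt{\hat\tau}\,y=\tan\rho_2,\qquad\sqrt{\check\tau}\,p_z=\tan\rho_3 .$$

With $t_i=m\omega\theta_i/\hbar$ this gives

$$X=i\hbar\sqrt{\check\tau}(\partial_1+t_1\partial_2),\qquad Z=i\hbar\sqrt{\check\tau}(\partial_3-t_3\partial_2),\qquad P_y=-i\hbar\sqrt{\hat\tau}\,\partial_2 .$$

All six observables are symmetric for the measure $d^3\rho$, which is the product of the usual one dimensional metrics [2, 19]. As in the one dimensional solution of [5], we impose vanishing boundary values. The quadratic form of the Hamiltonian is then

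$$\langle H\rangle=\frac{\hbar\omega}2\int_{I^3}\Big(\tau|S\nabla\varphi|^2+\frac1\tau\sum_j\tan^2\!\rho_j\,|\varphi|^2\Big)d^3\rho,\qquad S=\begin{pmatrix}1&t_1&0\\0&1&0\\0&-t_3&1\end{pmatrix}.$$

The eigenvalues of $S^TS$ are $1$, $\Lambda$ and $\Lambda^{-1}$, where $\Lambda\ge1$ solves $\Lambda+\Lambda^{-1}=2+t_1^2+t_3^2$. The form thus lies between $\Lambda^{-1}$ and $\Lambda$ times the form for $\theta_1=\theta_3=0$. The latter is a sum of three solved oscillators [2], with discrete positive levels $E^{(0)}_n$ in increasing order. Hence $H$ is self-adjoint with compact resolvent, and the min–max principle gives

$$\Lambda^{-1}E_n^{(0)}\le E_n\le\Lambda E_n^{(0)} . \tag{5.8}$$

The spectrum is real and positive, with a complete set of eigenfunctions, for all $\tau$, $\theta_1$ and $\theta_3$. The negative terms in the perturbative energies of [4, 5] therefore do not indicate exceptional points.

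This space, for which [4, 5] found a minimal area only, has a minimal volume as well. In (4.7) we now have $\vec c=\frac12\langle1+\hat\tau Y^2\rangle(\theta_3,0,\theta_1)$, and

$$\theta_3X+\theta_1Z=i\hbar\sqrt{\check\tau}\,(\theta_3\partial_1+\theta_1\partial_3).$$

The flow lines of this derivative cross the cube in a parameter interval of length at most $\pi/\max\{|\theta_1|,|\theta_3|\}$. We remove the mean value by a phase and apply the lowest Dirichlet eigenvalue on each line. This yields

$$V\ge4\hbar\sqrt{\check\tau}\,\max\{|\theta_1|,|\theta_3|\}. \tag{5.9}$$

## 6 Conclusions

The minimal volume of the spaces (4.1) is not the product of their minimal lengths. Each noncommuting pair of directions contributes an area that stays finite as $q\to1$, and only the directions in the kernel of $\theta_{ab}$ contribute a factor $\ell$. For the space of [4, 5] this changes the order from $(q-1)^{3/2}$ to $(q-1)^{1/2}$, with the uniform estimate (4.6) and the sharp leading constant (4.5). On the covariant spaces of membrane type, both the minimal volume and the oscillator spectrum are exact in every dimension.

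Several questions remain open. For (2.3) we have not found the exact minimum at finite $q$, nor removed the factor four for fixed axes. The sharp constant in (4.3) is not determined when $n>\nu\ge2$. The lower bound (4.8) does not cover the case in which all $n_j\eta_j$ have the same strict sign, where the mean commutators can cancel. Lastly, our closed formulae for the spectrum rely on a conserved angular momentum. For the anisotropic model of section 5.4 we have only the reality of the spectrum and the enclosure (5.8).

## Bibliography

[1] A. Kempf, Uncertainty relation in quantum mechanics with quantum group symmetry, *J. Math. Phys.* **35**, 4483 (1994).

[2] A. Kempf, G. Mangano and R. B. Mann, Hilbert space representation of the minimal length uncertainty relation, *Phys. Rev.* **D52**, 1108 (1995).

[3] A. Fring, L. Gouba and B. Bagchi, Minimal areas from q-deformed oscillator algebras, *J. Phys. A* **43**, 425202 (2010).

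[4] S. Dey, A. Fring and L. Gouba, $\mathcal{PT}$-symmetric noncommutative spaces with minimal volume uncertainty relations, *J. Phys. A* **45**, 385302 (2012).

[5] S. Dey, *Solvable Models on Noncommutative Spaces with Minimal Length Uncertainty Relations*, Ph.D. thesis, City University London (2014), arXiv:1410.3193.

[6] B. Bagchi and A. Fring, Quantum, noncommutative and MOND corrections to the entropic law of gravitation, arXiv:1709.04339.

[7] H. Hinrichsen and A. Kempf, Maximal localization in the presence of minimal uncertainties in positions and in momenta, *J. Math. Phys.* **37**, 2121 (1996).

[8] K. Abdelkhalek, W. Chemissany, L. Fiedler, G. Mangano and R. Schwonnek, Optimal uncertainty relations in a modified Heisenberg algebra, arXiv:1607.00081.

[9] P. Bosso, L. Petruzziello and F. Wagner, The minimal length: a cut-off in disguise?, arXiv:2302.04564.

[10] C. Quesne and V. M. Tkachuk, Harmonic oscillator with nonzero minimal uncertainties in both position and momentum in a SUSYQM framework, *J. Phys. A* **36**, 10373 (2003).

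[11] A. Panas and V. Tkachuk, Ground-state energy of a particle in a space with minimal length and minimal momentum, arXiv:2604.27018.

[12] L. N. Chang, D. Minic, N. Okamura and T. Takeuchi, Exact solution of the harmonic oscillator in arbitrary dimensions with minimal length uncertainty relations, *Phys. Rev.* **D65**, 125027 (2002).

[13] L. Gouba, Time-dependent q-deformed bi-coherent states for generalized uncertainty relations, arXiv:1504.00583.

[14] M. Reed and B. Simon, *Methods of Modern Mathematical Physics I: Functional Analysis*, Academic Press (1980).

[15] G. Blado, F. Herrera and J. Erwin, Quantum entanglement and the generalized uncertainty principle, arXiv:1706.10013.

[16] H. P. Robertson, An indeterminacy relation for several observables and its classical interpretation, *Phys. Rev.* **46**, 794 (1934).

[17] R. Askey and M. E. H. Ismail, Recurrence relations, continued fractions and orthogonal polynomials, *Mem. Amer. Math. Soc.* **49**, no. 300 (1984).

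[18] V. P. Nair and A. P. Polychronakos, Quantum mechanics on the noncommutative plane and sphere, *Phys. Lett.* **B505**, 267 (2001).

[19] A. Fring, L. Gouba and F. G. Scholtz, Strings from position-dependent noncommutativity, *J. Phys. A* **43**, 345401 (2010).
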